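# Testing subgraph-freeness at every edge density: a criterion for families of graphs in the General Graph Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study testing $H$-freeness in the general graph model with random edge samples, where distance is relative to the number of edges. Testers with few queries are known for dense inputs and for structurally sparse families. We prove a removal lemma for structured families of every edge density. Its hypothesis concerns *semi-induced subdivisions*, in which adjacency is prescribed only between consecutive layers.

The lemma yields a characterization. A family and its colour restrictions admit testers with subpolynomially many queries, for every $H$, if and only if, for each path length, the family excludes a semi-induced subdivision of some biclique. In particular, every monadically dependent family admits such testers.

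For families of bounded twin-width, merge-width, flip-width or mim-width, polylogarithmically many queries suffice. This is optimal up to the exponent: $\Omega(\sqrt{\log n})$ queries are necessary already for bounded clique-width. For first-order transductions of bounded expansion families, a constant number of queries suffices. All our testers have one-sided error, and all our lower bounds allow two-sided error.

## 1 Introduction

A property tester inspects a small part of a graph and must distinguish graphs that have a property from graphs that are far from having it. The basic example is *$H$-freeness*, the absence of a subgraph isomorphic to a fixed graph $H$. It is well understood at the two ends of the density scale.

For dense graphs, testability follows from the graph removal lemma, which goes back to Ruzsa and Szemerédi [22]. Alon and Shapira [3] extended this to all monotone properties.

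For sparse graphs, Czumaj and Sohler [8] proved that constantly many random neighbour queries suffice on minor-free families, and used this to characterize the one-sided testable properties of those families. Awofeso, Greaves, Lachish, Levi and Reidl [4], and Humeau, Kanté, Mock, Picavet and Vigny [15], extended the result to families of bounded expansion. Mock and Rossmanith [19] then showed that a subgraph-closed family admits subpolynomial testers for every $H$ exactly when it is nowhere dense. For inputs of bounded degeneracy, see [17].

The *general graph model* [21, 16] covers all densities by measuring distance relative to the number $m$ of edges. On unrestricted inputs, even triangle-freeness requires polynomially many queries [2]. Awofeso et al. [4] pose two goals: to understand testability in this model for restricted families, and to identify the families on which $H$-freeness is testable for every $H$. We address the second question in the general graph model.

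The earlier results leave out most structured families. A permutation graph with $n^{3/2}$ edges, for example, is almost empty from the viewpoint of the dense removal lemma. It also contains large bicliques, so the sparse theory does not apply to it.

Our criterion is as follows. Take a bipartite graph $\Gamma$ and replace its edges by paths of length $k$. The result has $k+1$ layers. It occurs *semi-induced* in $G$ if it can be embedded so that the edges of $G$ between consecutive layers are exactly its own edges. All other pairs are unrestricted. We write $\sigma_r(G)$ for the largest density of a graph $\Gamma$ that occurs in this way with $k\le r$. A family is *semi-induced nowhere dense* if, for each $k$, some biclique never occurs as $\Gamma$.

The criterion covers the standard dense counterparts of the sparse families.

| Family | Examples | Queries, for fixed $H,\epsilon$ |
|---|---|---|
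| Structurally bounded expansion | map graphs; fixed powers of bounded expansion families | $O(1)$ |
| Bounded flip-width | bounded clique-width, twin-width or merge-width [23, 9] | $\log^{O(1)}n$ |
| Bounded mim-width | interval, circular-arc, permutation and trapezoid graphs [5] | $\log^{O(1)}n$ |
| Monadically dependent | every family that does not transduce all graphs | $n^{o(1)}$ |

**Technical overview.** The tester picks a spanning forest of $H$, embeds it by a branching random walk, and checks the remaining edges with pair queries. It computes no decomposition of the input. The analysis has three steps.

1. We keep many edge-disjoint copies of $H$ in which corresponding vertices have similar degrees. Each edge of $H$ then has a *scale*, the product of the degrees at its ends.
2. After deleting some vertices, a short walk along edges of scale at most $W$ can reach only a set of total degree not much larger than $W$. Otherwise, random sampling in the manner of Clarkson and Shor [7] would produce a dense semi-induced subdivision.
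3. We assemble $H$ in order of increasing scale. When two fragments are joined, each is replaced by a random fragment with almost the same outside neighbourhoods. Step 2 shows that there are many replacements. At the end, the copies are numerous enough for the walk to hit one.

Replacing vertices by near-twins is the idea behind the polynomial regularity and removal lemmas for dense graphs of bounded VC-dimension [1, 18, 13]. Here it is applied to whole fragments and at several scales.

A *$c$-colour restriction* of a graph is obtained by deleting some vertices, colouring the others with $c$ colours, and deleting all edges between some chosen pairs of (possibly equal) colours. Let $\mathcal F^{[c]}$ consist of the $c$-colour restrictions of members of $\mathcal F$. Thus $\mathcal F\subseteq\mathcal F^{[c]}$, with equality if $\mathcal F$ is subgraph-closed.

**Theorem 1.** *For every graph family $\mathcal F$, the following are equivalent.*

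*(a) $\mathcal F$ is semi-induced nowhere dense.*

*(b) For all $c$, $H$ and $\epsilon,\delta>0$, $H$-freeness has a one-sided tester on $\mathcal F^{[c]}$ with $O(n^\delta)$ queries.*

*(c) The same holds with two-sided error.*

*If (a) fails, then for some $c$, some $\epsilon$ and some cycle $H$, testing requires $\Omega(n^{1/4})$ queries for infinitely many $n$.*

The upper bound follows from a statement about individual graphs.

**Theorem 2.** *For every $h$-vertex graph $H$ and every $d$ there is a constant $C$ with the following property. On graphs of VC-dimension at most $d$ with $\sigma_{h+1}\le p$, $H$-freeness has a one-sided tester with $(p\log(4n)/\epsilon)^C$ queries.*

**Theorem 3.** *For every $h$-vertex graph $H$, $H$-freeness has a one-sided tester on $\mathcal F$ with*

*(i) $O(\epsilon^{-h})$ queries, if $\mathcal F$ has structurally bounded expansion;*

*(ii) $(\log (4n)/\epsilon)^{O(1)}$ queries, if $\mathcal F$ has bounded flip-width or bounded mim-width;*

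*(iii) $O(n^\delta)\cdot\epsilon^{-O(1)}$ queries, for every $\delta>0$, if $\mathcal F$ is monadically dependent.*

The analogy with [4, 15] suggests that a constant number of queries should suffice in (ii). This is false.

**Theorem 4.** *On graphs of clique-width at most $9$ and average degree at most $5$, every two-sided tester for $C_9$-freeness with $\epsilon=1/10$ makes $\Omega(\sqrt{\log n})$ queries for infinitely many $n$.*

Some closure operation is necessary in Theorem 1. Complements of bipartite graphs contain every semi-induced subdivision, yet they are trivial to test, because any $2h$ of their vertices contain an $h$-clique. Note also that Theorem 1 concerns subpolynomial query complexity. For constant query complexity we give a sufficient condition and an obstruction, and leave the exact boundary open.

## 2 Preliminaries

Graphs are finite and simple, and logarithms are binary. The input graph $G$ has $n$ vertices and $m$ edges. We write $N(x)$ and $\deg x$ for the neighbourhood and degree of $x$ in $G$. A *copy* of $H$ is a tuple $(x_u)_{u\in V(H)}$ of distinct vertices with $x_ux_v\in E(G)$ for every $uv\in E(H)$. Its restriction to $A\subseteq V(H)$ is denoted by $x_A$.

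A set system *shatters* $S$ if every subset of $S$ is the intersection of $S$ with a member of the system. Its *VC-dimension* is the largest size of a shattered set. The VC-dimension of $G$ is that of $\{N(x):x\in V(G)\}$.

Haussler [14] proved that a system of VC-dimension at most $d$, whose members pairwise differ in at least a $\delta$ fraction of the ground set, has at most $\mathrm e(d+1)(2\mathrm e/\delta)^d$ members. Taking a maximal $\delta/2$-separated subsystem gives the form we need.

**Fact 1.** *Let $0<\delta\le1$. A system of VC-dimension at most $d$ on at most $N$ points can be partitioned into at most $3(d+1)(11/\delta)^d$ classes, so that sets in the same class differ in at most $\delta N$ points.*

A *first-order transduction* may take boundedly many copies of a graph, colour the vertices with boundedly many colours, redefine adjacency by a fixed first-order formula, and delete vertices. Transductions compose. A family has *structurally bounded expansion* if it is a transduction of a bounded expansion family. It is *monadically dependent* if it does not transduce the family of all graphs. For bounded expansion and nowhere density, see [20]. Flip-width and mim-width are used only in Appendix A.

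**Property testing in the general graph model.** A tester receives $n$ and $\epsilon\in(0,1]$. It may ask for the degree of a vertex, for the $i$th neighbour of a vertex, whether two vertices are adjacent, and for a uniformly random edge. The last query reports failure if $m=0$.

A graph with $m\ge1$ is *$\epsilon$-far* from $H$-freeness if deleting fewer than $\epsilon m$ edges never makes it $H$-free. A tester on $\mathcal F$ must reject the $\epsilon$-far members of $\mathcal F$ with probability at least $2/3$. It must accept the $H$-free members with probability $1$ (*one-sided* error) or at least $2/3$ (*two-sided* error).

Our testers need random edges only with probabilities within a constant factor of uniform. Each sample can therefore be replaced by $\tilde O(n/\sqrt m)$ expected queries of the other types [11]. Without edge samples such a factor is unavoidable, as a clique padded with isolated vertices shows.

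We assume throughout that $H$ has $h\ge2$ vertices, none of them isolated. This loses nothing, since isolated vertices of $H$ are irrelevant once $n\ge h$.

## 3 Semi-induced density

For a bipartite graph $\Gamma$ and $k\ge2$, let $\Gamma^{(k)}$ be obtained by replacing every edge by a path of length $k$. Its *layers* $L_0,\dots,L_k$ are defined as follows. The sides of $\Gamma$ are $L_0$ and $L_k$, and $L_i$ consists of the $i$th inner vertices of the paths, counted from $L_0$.

**Definition 1.** The graph $\Gamma^{(k)}$ is *semi-induced* in $G$ if there is an injection $\iota\colon V(\Gamma^{(k)})\to V(G)$ such that, for all $i<k$, $x\in L_i$ and $y\in L_{i+1}$,
$$xy\in E(\Gamma^{(k)})\iff \iota(x)\iota(y)\in E(G).$$

**Definition 2.** The *semi-induced $r$-density* $\sigma_r(G)$ is the least $p\ge1$ such that $|E(\Gamma)|\le p|V(\Gamma)|$ whenever $2\le k\le r$ and $\Gamma^{(k)}$ is semi-induced in $G$.

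**Definition 3.** A family $\mathcal F$ has *universally bounded semi-induced density* if $\sigma_r$ is bounded on $\mathcal F$ for every $r$. It is *semi-induced nowhere dense* if for every $k\ge2$ there is a $t$ such that $K_{t,t}^{(k)}$ is semi-induced in no member of $\mathcal F$.

The first condition implies the second, since $K_{t,t}$ has density $t/2$. The next two propositions are derived from known structural results in Appendix A.

**Proposition 1.** *Let $\mathcal F$ be semi-induced nowhere dense. Then:*

1. *$\mathcal F$ has bounded VC-dimension;*
2. *$\sigma_r(G)=O(n^\delta)$ on $\mathcal F$, for all $r$ and $\delta>0$;*
3. *$\mathcal F^{[c]}$ is semi-induced nowhere dense for every $c$.*

**Proposition 2.** *Families of bounded flip-width or bounded mim-width have universally bounded semi-induced density. Monadically dependent families are semi-induced nowhere dense.*

## 4 Notations and Overview

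Until the end of Section 6, $G$ is $\epsilon$-far from $H$-freeness, has VC-dimension at most $d$, and satisfies $\sigma_{h+1}(G)\le p$. Set
$$L=\log(4n),\qquad \gamma=\frac{\epsilon}{h^{h+2}L^h}.$$
We first fix the approximate degree of each vertex of a copy.

**Lemma 1.** *There are numbers $D_u\ge1$ and disjoint sets $V_u\subseteq V(G)$, for $u\in V(H)$, such that $D_u/2<\deg x\le D_u$ for all $x\in V_u$, and $\prod_uV_u$ contains a family $\Phi$ of at least $\gamma m$ edge-disjoint copies of $H$.*

*Proof.* Deleting the edges of a maximal family of edge-disjoint copies makes $G$ $H$-free. Such a family therefore has at least $\epsilon m/h^2$ members.

Colour $V(G)$ uniformly at random with colours from $V(H)$. For some colouring, at least an $h^{-h}$ fraction of the copies have $x_u$ coloured $u$ for every $u$. Round the positive degrees up to powers of two, which leaves at most $L$ values. At least an $L^{-h}$ fraction of the remaining copies have the same vector $(D_u)$ of rounded degrees. Let $V_u$ consist of the vertices with colour $u$ and rounded degree $D_u$. ∎

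Summing degrees gives
$$|V_u|\le 4m/D_u. \tag{1}$$
By edge-disjointness, a vertex of $V_u$ lies in at most $D_u$ members of $\Phi$.

The following definitions refer to subsets $U_u\subseteq V_u$, which trimming will choose.

**Definition 4.** The *scale* of $uv\in E(H)$ is $W_{uv}=D_uD_v$. A *pattern* of length $k$ is a walk $P=u_0\dots u_k$ in $H$. Its scale $W_P$ is the largest scale of its edges, or $D_{u_0}$ if $k=0$. A vertex $x$ *reaches* $y$ along $P$ if $G$ has a walk $x=x_0,\dots,x_k=y$ with $x_i\in U_{u_i}$ for all $i$. The pattern is *$\kappa$-narrow* if every vertex reaches at most $\kappa W_P/D_{u_k}$ vertices along it.

Patterns of length at most $1$ are $1$-narrow, and shrinking the sets $U_u$ preserves narrowness. Section 5 makes all patterns of length at most $h+1$ narrow while keeping half of $\Phi$. Section 6 then builds a spanning forest of $H$ as in Kruskal's algorithm. We now describe its intermediate states.

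**Definition 5.** Let $T\subseteq H$ be a forest on $V(H)$. The vertex sets of its components are the *fragments*. An edge of $H$ is *crossing* if it joins different fragments. The forest is a *stage* if no edge of $T$ has larger scale than a crossing edge. For a fragment $A$, let $\Omega_A$ be the set of copies of $H[A]$ in $\prod_{u\in A}U_u$, and let
$$w(A)=\frac1m\prod_{u\in A}D_u^{\,1-\deg_T(u)}.$$

The edgeless forest is a stage. Adding a crossing edge $e$ of minimum scale to a stage gives another stage. If $e$ joins $A$ and $B$, then the new fragment satisfies
$$w(A\cup B)=w(A)\,w(B)\,m/W_e. \tag{2}$$
If the tree on $A$ is rooted at any vertex $u$, then
$$w(A)=\frac{D_u}{m}\prod_{v\in A\setminus\{u\}}\frac1{D_{\operatorname{parent}(v)}}. \tag{3}$$
Up to constants, $w(A)$ is thus the probability that a random walk along this tree produces a given member of $\Omega_A$.

**Lemma 2.** *For $u\in A$ and $x\in U_u$, at most $D_u/(m\,w(A))$ members of $\Omega_A$ have $u$-coordinate $x$. Consequently, $|\Omega_A|\le4/w(A)$.*

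*Proof.* Root the tree at $u$ and choose coordinates from the root downwards. There are at most $D_{\operatorname{parent}(v)}$ choices at $v$. Now apply (3), and then (1). ∎

The goal is to match this upper bound, up to a small factor, for each component of $H$. We maintain the following invariant.

**Definition 6.** Let $T$ be a stage and $K\ge1$. A random element $X$ of $\prod_A\Omega_A$, where $A$ ranges over the fragments, is *$K$-spread* for $T$ if:

* (S1) $\Pr[X_A=a]\le K\,w(A)$ for every fragment $A$ and every $a$;
* (S2) $\Pr[X_A=a,\ X_B=b]\le K\,w(A)w(B)\,m/W_f$ for every crossing edge $f$ between fragments $A$ and $B$, and all $a,b$.

If, in addition, $X$ is always a copy of $H$, we call it a *$K$-spread copy*.

## 5 Trimming

Trimming is part of the analysis only. It rests on the next lemma, which is the only place where the bound on $\sigma_{h+1}(G)$ is used. Set $c_k=4k^2+64k(k+1)^{k+1}$.

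**Lemma 3.** *Let $2\le k\le h+1$ and $\kappa\ge1$, and suppose that all patterns of length less than $k$ are $\kappa$-narrow. For every pattern $P=u_0\dots u_k$, the number of pairs $(x,y)$ such that $x$ reaches $y$ along $P$ is at most*
$$c_k\,p\,\kappa\,\frac{m\,W_P}{D_{u_0}D_{u_k}}.$$

*Proof.* Write $W=W_P$, $D=D_{u_0}$ and $D'=D_{u_k}$.

First consider the pairs joined by a walk with $x_i=x_j$ for some $i<j$. The sets $U_u$ are disjoint, so $u_i=u_j$. Hence $x$ reaches $y$ along the shorter pattern $u_0\dots u_iu_{j+1}\dots u_k$, whose scale is at most $W$. There are at most $k^2$ choices of $(i,j)$. By (1), there are at most $4k^2\kappa mW/(DD')$ such pairs.

Let $N$ be the number of remaining pairs. For each of them, fix a witnessing path $x_0\dots x_k$. Make the following choices, all independently:

* give every vertex of $G$ a uniform label in $\{0,\dots,k\}$;
* give each vertex of $U_{u_0}$ a *left mark* with probability $\alpha=D/(4k\kappa W)$;
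* give each vertex of $U_{u_k}$ a *right mark* with probability $\beta=D'/(4k\kappa W)$.

Call a pair $(x,y)$, with path $x_0\dots x_k$, *isolated* if:

1. $x$ has a left mark, $y$ has a right mark, and $x_i$ has label $i$ for every $i$;
2. for $0<i<k$, no left-marked vertex other than $x$ reaches $x_i$ along $u_0\dots u_i$;
3. for $0<i<k$, the vertex $x_i$ reaches no right-marked vertex other than $y$ along $u_i\dots u_k$.

Narrowness of the reversed patterns $u_i\dots u_0$ shows that condition 2 involves at most $k\kappa W/D$ vertices. It therefore fails with probability at most $1/4$. The same bound holds for condition 3. Conditions 2 and 3 involve none of the choices in condition 1. So the pair is isolated with probability at least $\alpha\beta/(2(k+1)^{k+1})$.

Let $\Gamma$ be the bipartite graph formed by the isolated pairs. We claim that their paths form a semi-induced $\Gamma^{(k)}$. The labels make the layers disjoint. Take isolated pairs $(x,y)$ and $(x',y')$ with paths $(x_i)$ and $(x'_i)$. If $x_i=x'_i$ for some $0<i<k$, then conditions 2 and 3 give $x=x'$ and $y=y'$. Thus different paths are internally disjoint.

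Now suppose that $x_ix'_{i+1}\in E(G)$. If $i+1<k$, then $x$ reaches $x'_{i+1}$ along $u_0\dots u_{i+1}$, so $x=x'$. If $i>0$, then $x_i$ reaches $y'$ along $u_i\dots u_k$, so $y=y'$. Hence:

* for $i=0$, the edge belongs to the path of $(x',y')$;
* for $i=k-1$, it belongs to the path of $(x,y)$;
* for all other $i$, the two pairs coincide.

This proves the claim.

It follows that $|E(\Gamma)|\le p|V(\Gamma)|$ for every outcome. Every vertex of $\Gamma$ is marked, and by (1) the expected number of marks is at most $2m/(k\kappa W)$. Taking expectations,
$$\frac{N\alpha\beta}{2(k+1)^{k+1}}\le\frac{2pm}{k\kappa W}.$$
Thus $N\le64k(k+1)^{k+1}p\kappa mW/(DD')$. Adding the two counts proves the lemma. ∎

**The trimming procedure.** Set $\lambda=2h^{h+3}c_{h+1}\,p/\gamma$ and start with $U_u=V_u$. For $k=2,\dots,h+1$ in turn, do the following simultaneously for all patterns $P=u_0\dots u_k$. Delete from $U_{u_0}$ every vertex that reaches more than $\lambda^{k-1}W_P/D_{u_k}$ vertices along $P$.

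**Lemma 4.** *After trimming, every pattern of length at most $h+1$ is $\lambda^h$-narrow, and at least $\gamma m/2$ members of $\Phi$ lie in $\prod_uU_u$.*

*Proof.* After round $k$, all patterns of length at most $k$ are $\lambda^{k-1}$-narrow. So Lemma 3 applies at the start of round $k$, with $\kappa=\lambda^{k-2}$. It shows that one pattern causes at most $c_kpm/(\lambda D_{u_0})$ deletions. These destroy at most $c_kpm/\lambda$ members of $\Phi$. At most $h^{h+3}$ patterns are considered, so at most $\gamma m/2$ members are destroyed in total. ∎

From now on, $U_u$ denotes the trimmed set and $\kappa=\lambda^h$.

## 6 The graph querying algorithm

A *spanning forest* of $H$ consists of a spanning tree of each component. Fix a root in each tree. A *$T$-walk*, for a spanning forest $T$, is the following random tuple $(x_u)_{u\in V(H)}$. Each root is sent to a random endpoint of a fresh random edge. Every other vertex is sent to a fresh uniformly random neighbour of the image of its parent.

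> **Algorithm 1**
>
> **Input:** query access to $G$ and an integer $q$.
>
> 1. If $G$ has no edge, accept.
> 2. For every spanning forest $T$ of $H$, repeat $q$ times:
>    1. sample a $T$-walk $x$;
>    2. query the pair $x_ux_v$ for every $uv\in E(H)$;
>    3. if $x$ is a copy of $H$, reject.
> 3. Accept.

The algorithm makes $O_H(q)$ queries and never rejects an $H$-free graph.

Three lemmas bound its rejection probability. Lemma 5 groups the copies of a fragment into few classes of near-twins. Lemma 6 shows that a replacement within a class rarely destroys an edge. Lemma 7 uses both to pass to the next stage.

In all three lemmas, $T$ is a stage and $e=uv$ is a crossing edge of minimum scale, with $u$ in fragment $A$ and $v$ in fragment $B$. For $0<\eta\le1$, call $a\in\Omega_A$ *rich* if $a_u$ has at least $\eta D_u$ neighbours in $U_v$. Define rich members of $\Omega_B$ symmetrically. Set
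$$M=\frac4\eta\Bigl(3(d+1)(11\kappa/\eta)^d\Bigr)^{h^2}.$$

**Lemma 5.** *The rich members of $\Omega_A$ can be partitioned into at most $Mm/W_e$ classes such that, for all $a,a'$ in the same class and every crossing edge $st$ with $s\in A$,*
$$\bigl|(N(a_s)\,\triangle\,N(a'_s))\cap U_t\bigr|\le\eta D_s.$$

*Proof.* Among the vertices of $U_u$ with at least $\eta D_u$ neighbours in $U_v$, choose a maximal set $Z$ whose neighbourhoods in $U_v$ are pairwise disjoint. By (1),
$$|Z|\le\frac{|U_v|}{\eta D_u}\le\frac{4m}{\eta W_e}.$$
By maximality, each rich $a$ can be assigned to some $z\in Z$ that shares a neighbour in $U_v$ with $a_u$.

Fix $z$ and a crossing edge $st$ with $s\in A$. Consider the pattern that starts with $u,v,u$, follows $T$ from $u$ to $s$, and ends with $t$. Its length is at most $|A|+2\le h+1$. Its scale is $W_{st}$, because $T$ is a stage and $W_e\le W_{st}$. So $z$ reaches at most $\kappa W_{st}/D_t=\kappa D_s$ vertices along it.

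For every $a$ assigned to $z$, these vertices include all of $N(a_s)\cap U_t$. Apply Fact 1 to the sets $N(a_s)\cap U_t$, with $\delta=\eta/\kappa$. For each $z$, take the common refinement of the resulting partitions over the at most $h^2$ edges $st$. ∎

**Lemma 6.** *Let $X$ be $K$-spread, and let $st$ be a crossing edge with $s\in A$. For every $a\in\Omega_A$, let $S(a)\subseteq U_t$ have size at most $\eta D_s$. Then $\Pr[X_t\in S(X_A)]\le4K\eta$.*

*Proof.* Let $R$ be the fragment containing $t$. By (S2) and Lemma 2, for all $a$ and $y$,
$$\Pr[X_A=a,\ X_t=y]\le\frac{D_t}{m\,w(R)}\cdot\frac{K\,w(A)w(R)\,m}{D_sD_t}=\frac{K\,w(A)}{D_s}.$$
There are at most $4/w(A)$ choices of $a$, and at most $\eta D_s$ choices of $y\in S(a)$ for each. ∎

Both lemmas also hold with $B$ in place of $A$.

**Lemma 7.** *If $T$ has a $K$-spread copy, then $T+e$ has a $(2K\kappa)^{C_1}$-spread copy, where $C_1$ depends only on $h$ and $d$.*

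*Proof.* Let $X$ be a $K$-spread copy and set $\eta=1/(20h^2K)$. Partition $\Omega_A$ as in Lemma 5, putting each non-rich member in a class of its own. For every $a\in\Omega_A$, choose $\rho(a)$ uniformly from the class of $a$. Define $\rho'$ on $\Omega_B$ in the same way. All these choices are independent of each other and of $X$.

Obtain $X'$ from $X$ by replacing $X_A$ with $\rho(X_A)$. Obtain $X''$ from $X'$ by replacing $X_B$ with $\rho'(X_B)$. A replacement averages the probabilities in (S1) and (S2) over a class. The upper bounds there do not depend on $a$ or $b$, so $X'$ and $X''$ are $K$-spread for $T$.

*Edges are rarely lost.* Let $st$ be a crossing edge with $s\in A$. Condition on $\rho$, and apply Lemma 6 to $X$ with
$$S(a)=\bigl(N(a_s)\setminus N(\rho(a)_s)\bigr)\cap U_t.$$
The first replacement destroys the image of $st$ with probability at most $4K\eta$. The same argument applies to the second replacement, using $X'$ and $\rho'$. Edges inside fragments are always present. Hence $X''$ fails to be a copy of $H$ with probability at most $2|E(H)|\cdot4K\eta\le4h^2K\eta$.

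*Classes are usually large.* Set
$$\theta_A=\frac{\eta W_e}{M\,m\,w(A)},$$
and define $\theta_B$ likewise. Apply Lemma 6 to $e$, with $S(a)=N(a_u)\cap U_v$ for non-rich $a$ and $S(a)=\emptyset$ otherwise. Since $X_uX_v$ is always an edge, $X_A$ is non-rich with probability at most $4K\eta$. By (S1), it lies in a rich class of size less than $\theta_A$ with probability at most
$$\frac{Mm}{W_e}\cdot\theta_A\cdot K\,w(A)=K\eta.$$
The same bounds hold for $B$.

Let $\mathcal E$ be the event that $X''$ is a copy of $H$ and that the classes of $X_A$ and $X_B$ have sizes at least $\theta_A$ and $\theta_B$, respectively. Then
$$\Pr[\mathcal E]\ge1-(4h^2+10)K\eta\ge\tfrac12.$$

*The new bounds.* We show that $X''$ conditioned on $\mathcal E$ is $(2MK/\eta)$-spread for $T+e$. Conditioning at most doubles probabilities. This settles all bounds that do not involve $A\cup B$. By (2), it also settles (S1) for $A\cup B$, which is the old bound (S2) for $e$.

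It remains to consider a crossing edge $f$ between $A\cup B$ and another fragment $R$. Suppose that $f$ has an end in $B$. Given $X$ and $\rho'$, the values $X''_B$ and $X''_R$ are determined, while $X''_A$ is uniform on the class of $X_A$. Therefore
$$
\begin{aligned}
\Pr[\mathcal E,\ X''_A=a,\ X''_B=b,\ X''_R=r]
&\le\theta_A^{-1}\Pr[X''_B=b,\ X''_R=r]\\
&\le\frac{M\,m\,w(A)}{\eta W_e}\cdot\frac{K\,w(B)w(R)\,m}{W_f}\\
&=\frac{MK}{\eta}\,w(A\cup B)\,w(R)\,\frac m{W_f}.
\end{aligned}
$$
If $f$ has an end in $A$, exchange the roles of $(A,\rho)$ and $(B,\rho')$. Finally, $2MK/\eta\le(2K\kappa)^{C_1}$ for a suitable $C_1=C_1(h,d)$. ∎

We can now prove the removal lemma.

**Theorem 5.** *There is a constant $C_2=C_2(h,d)$ with the following property. If $G$ is $\epsilon$-far from $H$-freeness, has VC-dimension at most $d$, and satisfies $\sigma_{h+1}(G)\le p$, then for some spanning forest $T$ of $H$ the $T$-walk is a copy of $H$ with probability at least*
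$$\left(\frac{\epsilon}{p\log(4n)}\right)^{C_2}.$$

*Proof.* Let $X$ be uniform on the members of $\Phi$ that survive trimming. By Lemma 4 there are at least $\gamma m/2$ of them. An edge lies in at most one, and a vertex of $U_u$ in at most $D_u$. For the edgeless stage we have $w(\{u\})=D_u/m$, and the bound in (S2) equals $K/m$. So $X$ is a $(2/\gamma)$-spread copy.

Apply Lemma 7 until no crossing edge remains, which takes at most $h-1$ steps. We obtain a spanning forest $T$ with a $K$-spread copy. Both $1/\gamma$ and $\kappa$ are polynomially bounded in $pL/\epsilon\ge2$, and hence so is $K$, with an exponent that depends only on $h$ and $d$.

Let $A$ be the vertex set of a component of $H$. By (S1), $|\Omega_A|\ge1/(K\,w(A))$. If $u$ is the root of its tree, the $T$-walk produces a given $a\in\Omega_A$ with probability
$$\frac{\deg a_u}{2m}\prod_{v\in A\setminus\{u\}}\frac1{\deg a_{\operatorname{parent}(v)}}\ \ge\ \frac{w(A)}4,$$
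by (3). It therefore lands in $\Omega_A$ with probability at least $1/(4K)$. The components are sampled independently, and the sets $U_u$ are disjoint. So the walk is a copy of $H$ with probability at least $(4K)^{-h}$. ∎

With $q=\lceil2(pL/\epsilon)^{C_2}\rceil$, Algorithm 1 rejects with probability at least $1-\mathrm e^{-2}>2/3$. This proves Theorem 2. Together with Proposition 1, it gives the implication (a)⇒(b) of Theorem 1. Together with Propositions 1 and 2, it gives parts (ii) and (iii) of Theorem 3.

## 7 A constant number of queries

The logarithm in Theorem 5 comes from rounding degrees in Lemma 1. For structurally bounded expansion we can avoid this step. We follow the strategy of [15], with shrubdepth in place of treedepth, and use the degree-preserving deletion of copies from [8].

A *connection model* of a graph is a rooted tree whose leaves are the vertices. Each leaf has a label, and each inner node has a symmetric relation on the labels. Two leaves are adjacent exactly when their labels are related at their least common ancestor.

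**Fact 2** (Gajarský et al. [12]). *If $\mathcal F$ has structurally bounded expansion, then for every $h$ there is a $k$ with the following property. Every $G\in\mathcal F$ has at most $k$ vertex subsets such that any $h$ vertices lie together in one of them, and each induces a graph with a connection model of depth at most $k$ using at most $k$ labels.*

*Proof of Theorem 3(i).* Let $G\in\mathcal F$ be $\epsilon$-far from $H$-freeness, and take at least $\epsilon m/h^2$ edge-disjoint copies. At the cost of a constant factor, we may assume that they all lie in one connection model and agree on the following data:

* the label of $x_u$, for each $u$;
* the depth $\ell(u,v)$ of the least common ancestor of $x_u$ and $x_v$, for all $u,v$, including $u=v$.

Order $V(H)$, and colour the nodes of the model randomly with colours from $V(H)$. Keep a copy $x$ if, for all $u$ and $j\le\ell(u,u)$, the depth-$j$ ancestor of $x_u$ has colour $\min\{v:\ell(u,v)\ge j\}$. This prescribes one colour for each of at most $h(k+1)$ nodes. Some colouring therefore keeps $\gamma'm$ copies, where $\gamma'=\Omega(\epsilon)$.

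Let $x,y$ be kept copies and let $u\ne v$. The ancestors of $x_u$ and $y_v$ at depth $\ell(u,v)+1$ have different colours. In particular, $x_u\ne y_v$. If $x_u$ and $y_v$ have the same ancestor at depth $\ell(u,v)$, then this node is their least common ancestor. It is also the least common ancestor of $x_u$ and $x_v$. Since $x_v$ and $y_v$ have the same label, we conclude:

$(\ast)$ *If $uv\in E(H)$, and $x_u$ and $y_v$ have the same ancestor at depth $\ell(u,v)$, then they are adjacent.*

While some vertex $z$ lies in at least one but fewer than $\gamma'\deg(z)/4$ kept copies, discard those copies. Each vertex causes this at most once, so at least $\gamma'm/2$ copies remain.

Let $T$ be a spanning forest of maximum total weight with respect to $\ell$, and let $(z_u)$ be a $T$-walk. For a root $u$, with probability at least $\gamma'/4$, the vertex $z_u$ is the $u$-coordinate of a remaining copy. Suppose this holds at a vertex $u$ with child $v$. Then, with probability at least $\gamma'/4$, we have $(z_u,z_v)=(x_u,x_v)$ for a remaining copy $x$. All these events hold together with probability at least $(\gamma'/4)^h$.

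In that case the vertices $z_u$ are distinct. Let $uv\in E(H)$. By the choice of $T$, every edge on the $T$-path from $u$ to $v$ has weight at least $\ell(u,v)$. The images of the vertices of this path thus share their ancestor at depth $\ell(u,v)$, and $(\ast)$ gives $z_uz_v\in E(G)$. So $z$ is a copy of $H$, and Algorithm 1 works with $q=O(\epsilon^{-h})$. ∎

## 8 Lower bounds

### 8.1 Necessity of the criterion

**Fact 3** (Mock and Rossmanith [19, Theorem 1.3]). *Let $\mathcal C$ be subgraph-closed and not nowhere dense. There are a cycle $H$ and an $\epsilon>0$ with the following property. Distinguishing, with two-sided error, the $H$-free members of $\mathcal C$ from those that need more than $\epsilon n$ edge deletions requires $\Omega(n^{1/4})$ degree, neighbour and pair queries for infinitely many $n$.*

*Proof of Theorem 1.* We have proved (a)⇒(b), and (b)⇒(c) is immediate. Suppose that (a) fails for the length $k$. Colouring by layers shows that $\mathcal F^{[k+1]}$ contains every induced subgraph of every $K_{t,t}^{(k)}$.

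Let $\mathcal C$ consist of all subgraphs of these graphs. Each is an induced subgraph of a larger $K_{t',t'}^{(k)}$: move every surviving piece of a broken path to its own path, using new branch vertices for the missing ends. Thus $\mathcal C\subseteq\mathcal F^{[k+1]}$. Take $H$ and $\epsilon$ from Fact 3.

In a member of $\mathcal C$, every edge has an endpoint of degree at most $2$, so $m\le2n$. Random edges can be simulated as follows. Pick a uniform vertex $x$ and a uniform $j\in\{1,2\}$. If $j\le\deg x\le2$, let $y$ be the $j$th neighbour of $x$. Return $xy$ with probability $1/2$ if $\deg y\le2$, and with probability $1$ otherwise. One attempt returns each edge with probability exactly $1/(2n)$.

A member of $\mathcal C$ that needs more than $\epsilon n$ deletions is $\epsilon/2$-far and has $m>\epsilon n$. Take a tester for the parameter $\epsilon/2$, amplified to error at most $1/10$, that makes $q$ queries. Simulate it, and accept if more than $20q/\epsilon$ attempts are needed. On such a graph this happens with probability at most $1/10$, by Markov's inequality. We obtain an algorithm as in Fact 3 with $O(q)$ queries. Hence $q=\Omega(n^{1/4})$ for infinitely many $n$, and (c) fails. ∎

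### 8.2 Bounded clique-width

As in the lower bounds for $C_4$-freeness [10, 19], the tester will have to find two matching gadgets. Here the gadgets are hidden among the levels of a binary tree.

*Proof of Theorem 4.* Let $X$ and $Y$ be disjoint copies of $\{0,1\}^J$, and call their elements *leaves*. For a nonempty binary string $s$ of length at most $J$, let $\bar s$ be $s$ with its last bit changed. Let $X_s$ and $Y_s$ be the sets of leaves in $X$ and $Y$ with prefix $s$.

For each $s$, create two gadgets, called *partners*. A gadget for $s$ has a *type* in $\{0,1\}$ and consists of:

* a vertex $a$ adjacent to all of $X_s$;
* a vertex $b$ adjacent to all of $Y_{\bar s}$;
* $2^{J-|s|}$ pairs of vertices $(z,z')$, each with the edges $az$ and $zz'$, and with the edge $zb$ in type $0$ or $z'b$ in type $1$.

A gadget has $5\cdot2^{J-|s|}$ edges, including those to leaves, and at most $2^{J+1}$ vertices. Regardless of the types,
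$$m=10J2^J,\qquad 4J2^J\le n\le(4J+10)2^J.$$
So the average degree is at most $5$, and $J=\Theta(\log n)$.

*Clique-width.* For each string $t$, build the graph on $X_t$, $Y_t$ and the gadgets for proper extensions of $t$, keeping one label for each of these three sets. The graphs for $t0$ and $t1$ can be held together with five labels: four for leaves and one for finished gadgets. The gadgets for $t0$ and $t1$ are then added one at a time, using four more labels for $a,b,z,z'$. Nine labels suffice.

*The two distributions.* Independently for each $s$, give its first gadget a uniform type. In $\mathcal D_{\mathrm{yes}}$, the partner gets the same type. In $\mathcal D_{\mathrm{no}}$, it gets the opposite type.

A gadget joins $X_s$ to $Y_{\bar s}$ by $2^{J-|s|}$ edge-disjoint paths, along any prescribed bijection. The paths have length $4$ in type $0$ and length $5$ in type $1$. A graph from $\mathcal D_{\mathrm{no}}$ therefore has $\sum_s2^{J-|s|}=m/10$ edge-disjoint $9$-cycles, and is $1/10$-far from $C_9$-freeness.

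For any choice of types, the following map is a homomorphism to the cycle on $\mathbb Z_9$. Send $X$ to $0$ and $Y$ to $4$. In type $0$, send $a,z,b,z'$ to $1,2,3,1$. In type $1$, send $b,z',z,a$ to $5,6,7,8$. Every homomorphism from $C_9$ to itself is bijective, and the vertices $z'$ of type $0$ have degree one. So a $9$-cycle joins some $x\in X$ to some $y\in Y$ through one gadget of each type.

A gadget for $s$ joins $x$ to $y$ only if $s$ is the shortest prefix of $x$ that is not a prefix of $y$. The two gadgets must therefore be partners. Hence every graph from $\mathcal D_{\mathrm{yes}}$ is $C_9$-free.

*Indistinguishability.* Name the vertices and order the adjacency lists uniformly at random. Expose these choices only when a query needs them. A new name in a query denotes a uniform unseen vertex. A new list position holds a uniform neighbour that has not yet been placed in that list. A random edge is chosen by first selecting its gadget, with probabilities that do not depend on the types.

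A gadget is *touched* once one of its vertices appears in a query or an answer. The neighbourhoods of leaves do not depend on the types, so the type of a gadget can be exposed when it is first touched. If its partner is untouched, this type is a fresh uniform bit under both distributions. The two executions can thus be coupled until two partners have been touched.

Suppose that the tester makes $q\le J$ queries. It touches at most $2q$ gadgets. At any moment, the probability of entering the partner of a touched gadget is at most

* $2q\cdot2^{J+1}/(n-2q)$, for a new name;
* $2q\cdot5\cdot2^{J-1}/m$, for a random edge;
* $2q/(2J-q)$, for a new position in the list of a leaf, whose $2J$ neighbours lie in different gadgets.

Each bound is $O(q/J)$. A neighbour of a gadget vertex is a leaf or lies in the same gadget, so there are no other cases. The coupling fails with probability $O(q^2/J)$. The acceptance probabilities must differ by at least $1/3$, and so $q=\Omega(\sqrt J)=\Omega(\sqrt{\log n})$. ∎

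## A Appendix

*Proof of Proposition 1.*

(1) Suppose that a set of $4t$ vertices is shattered, and let $S$ consist of $2t$ of them. Every subset of $S$ equals $N(z)\cap S$ for at least $2^{2t}>2t$ vertices $z$, and hence for some $z\notin S$. Split $S$ into two halves, and choose such a $z$ for each pair with one element in each half. This gives a semi-induced $K_{t,t}^{(2)}$. So $t$ is bounded on $\mathcal F$.

(2) We use two standard facts [20]. Graphs in a nowhere dense family have $O(n^{1+\delta})$ edges for every $\delta>0$. If a family is not nowhere dense, then for some $\ell$ its members contain, as subgraphs, arbitrarily large cliques with every edge replaced by a path of length exactly $\ell$.

Suppose that (2) fails. Then, for some $k$, the bipartite graphs $\Gamma$ with $\Gamma^{(k)}$ semi-induced in a member of $\mathcal F$ form a family that is not nowhere dense. Given $t$, take such a $\Gamma$ containing a subdivided $K_{4t}$ with paths of length $\ell$. At least $2t$ branch vertices lie on the same side of $\Gamma$. They give a subgraph $K_{t,t}^{(k\ell)}$ of $\Gamma^{(k)}$, which is induced because $k\ge2$. Each of its layers lies in one layer of $\Gamma^{(k)}$, and consecutive layers lie in consecutive layers. It is therefore semi-induced in a member of $\mathcal F$. Since $t$ is arbitrary, this is a contradiction.

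(3) Suppose that $K_{s,s}^{(k)}$ is semi-induced in a $c$-colour restriction of $G\in\mathcal F$. At least $s^2/c^{k+1}$ of its paths have the same sequence of colours. Edges between consecutive colours of this sequence were not deleted, so these paths form a semi-induced subdivision in $G$ itself. By the Kővári–Sós–Turán theorem, they contain $K_{t,t}^{(k)}$ once $s$ is large enough in terms of $t$, $c$ and $k$. Hence $s$ is bounded. ∎

*Proof of Proposition 2.* Fix $k\ge2$, and let $\mathcal S$ be the family of graphs $\Gamma^{(k)}$ that are semi-induced in members of $\mathcal F$. Colouring by layers shows that $\mathcal S$ is contained in a transduction of $\mathcal F$. No member of $\mathcal S$ has a $K_{2,2}$ subgraph.

Suppose that $\mathcal F$ has bounded flip-width. Transductions preserve bounded flip-width, and a family of bounded flip-width that excludes a biclique as a subgraph has bounded expansion [23]. So $\mathcal S$ has bounded expansion. Since $\Gamma$ is a depth-$k$ minor of $\Gamma^{(k)}$, its density is bounded.

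Suppose that $\mathcal F$ has mim-width at most $w$. This means that the vertices of each member are the leaves of a subcubic tree in which, for every tree edge, the bipartite graph across the corresponding cut has no induced matching with more than $w$ edges. Restrict this tree to the vertices of $\Gamma^{(k)}$. Split an induced matching across a cut of $\Gamma^{(k)}$ into $2k$ groups, according to the ordered pair of layers containing the ends. Each group is an induced matching across the corresponding cut of the original graph. Thus $\mathcal S$ has mim-width at most $2kw$. A family of bounded mim-width that excludes a biclique as a subgraph has bounded treewidth [6]. Since $\Gamma$ is a minor of $\Gamma^{(k)}$, its density is again bounded.

Finally, suppose that $\mathcal S$ contains every $K_{t,t}^{(k)}$. Then it contains $\Gamma^{(k)}$ for every bipartite $\Gamma$. Joining the vertices of $L_0$ and $L_k$ that are at distance $k$ transduces all bipartite graphs, and these transduce all graphs through their incidence graphs. So $\mathcal F$ is not monadically dependent. ∎
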